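# A short proof of the 0–1 law for increasing non-local events of random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collin proved that, for random interlacements on an arbitrary transient weighted graph, every increasing non-local event has probability 0 or 1. We give a short proof. It uses two forked random walks and one exact second moment, which turns out to be a tail of the convergent series $\sum_m p_m(x,x)$. The same tools give short proofs of Collin's four other 0–1 laws.

## 1. The theorem

### Setting

Let $V$ be the vertex set of a connected, locally finite graph with positive symmetric conductances $a_{xy}$, and put $a_x=\sum_y a_{xy}$. The random walk jumps from $x$ to $y$ with probability $a_{xy}/a_x$. We assume that it is transient. Its $n$-step transition probabilities therefore satisfy
$$a_x\,p_n(x,y)=a_y\,p_n(y,x),\qquad \sum_{n\ge0}p_n(x,x)<\infty .$$

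All infinite paths below are nearest-neighbour paths that visit each vertex finitely often. A *trajectory* is a doubly infinite path modulo time shift. Let $W^*$ be the space of trajectories, and let $W_K^*$ be the set of those that visit $K\subset V$. For one-sided paths $\alpha,\beta$ with the same starting point, write
$$[\alpha,\beta]=(\dots,\alpha_2,\alpha_1,\alpha_0=\beta_0,\beta_1,\beta_2,\dots)\in W^*,\qquad \theta^n\alpha=(\alpha_{n+k})_{k\ge 0}.$$

Under $\mathbb P_z$, let $X$ and $Y$ be independent walks from $z$. The interlacement measure $\nu$ of Sznitman [6] and Teixeira [7] is the $\sigma$-finite measure on $W^*$ defined by
$$\int_{W_K^*}H\,d\nu=\sum_{z\in K}a_z\,\mathbb E_z\big[H([X,Y]);\ X_k\notin K\text{ for all }k\ge1\big] \tag{1}$$
for finite $K$ and measurable $H\ge 0$.

A *configuration* is a point measure on $W^*$ that is finite on $W^*_K$ for every finite $K$. An *event* is a measurable set of configurations. It is *increasing* if it is preserved by adding trajectories. The *interlacement process* $\omega$ is the Poisson process with intensity $\nu$. Other intensity levels are covered by multiplying the conductances by a constant.

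A trajectory that visits a finite set $K$ has an *incoming ray*, its part up to the first visit to $K$, and an *outgoing ray*, its part from the last visit to $K$ on. For a configuration $\eta$, let $\widetilde{\mathrm{Out}}_K(\eta)$ record the trajectories of $\eta$ that avoid $K$, together with the incoming and outgoing rays of the others. It does not record which incoming ray belongs with which outgoing ray. The $\sigma$-algebra of non-local events is
$$\widetilde{\mathcal T}=\bigcap_{K\text{ finite}}\sigma\big(\widetilde{\mathrm{Out}}_K\big).$$

**Theorem 1** (Collin [2, Theorem 12]). *If $E\in\widetilde{\mathcal T}$ is increasing, then $\mathbb P(\omega\in E)\in\{0,1\}$.*

An example is the event that the vacant set has no infinite component. See [1] for an application on supercritical percolation clusters.

### Previous work and what is new

The only previous proof that I know is Collin's. It conditions on the configuration inside a finite set and compares entrance points into a much larger set. It uses:

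- a decomposition of $\omega$ along entrance and exit points [2, §4.1];
- a total variation criterion for adding a point to a Poisson process [2, Lemmas 17 and 23];
- an estimate on equilibrium measures, proved by an excursion argument [2, Lemma 24];
- a convergence statement from the proof of a one-sided 0–1 law [2, Theorem 10];
- an approximate coupling of two conditioned interlacement processes [2, Lemma 26], followed by an induction.

I keep one idea from that proof: add an auxiliary trajectory, then exchange rays. The new step is to make the exchange on two walks that fork at a deterministic time. The two resulting trajectories are exactly independent, and the $L^2$ norm of their density is computed in one line, equation (4) below. This replaces the steps listed above. No potential theory or coupling of point processes is needed.

Beyond the definition of a Poisson process, the only result we quote is the Mecke formula [4, Theorem 4.1]: for measurable $h\ge0$,
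$$\mathbb E\int h(t,\omega)\,\omega(dt)=\int\mathbb E\,h(t,\omega+\delta_t)\,\nu(dt). \tag{2}$$

Section 2 is the complete proof of Theorem 1. Section 3 is a supplement. It proves a triviality criterion that is not in [2] and recovers the other 0–1 laws of that paper.

## 2. Proof of Theorem 1

Densities and the norm $\|\cdot\|_2$ are taken with respect to $\nu$. We begin with two standard facts and their proofs.

The first says that a well spread extra point is lost in the Poisson fluctuations. This principle is also used in [2, 3].

**Lemma 2.** *Let $u$ be a random trajectory, independent of $\omega$, with density $g\in L^2(\nu)$. For every event $F$,*
$$|\mathbb P(\omega+\delta_u\in F)-\mathbb P(\omega\in F)|\le\|g\|_2 .$$

*Proof.* Let $Z=\int g\,d\omega$. Formula (2) gives
$$\mathbb E[Z;\,\omega\in F]=\mathbb P(\omega+\delta_u\in F),\qquad \mathbb EZ=1,\qquad \mathbb EZ^2=1+\|g\|_2^2 .$$
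So the difference is at most $\mathbb E|Z-1|\le\|g\|_2$. ∎

The second expresses that $\nu$ is the stationary two-sided walk measure modulo time shift (see, for example, [5, §3.1]). Let $\ell_z(t)$ be the number of visits of the trajectory $t$ to $z$.

**Lemma 3.** *Under $\mathbb P_z$, the trajectory $[X,Y]$ has density $\ell_z/a_z$.*

*Proof.* Let $\lambda$ be the time of the last visit of $X$ to $z$. By (1) with $K=\{z\}$,
$$\int H\,\frac{\ell_z}{a_z}\,d\nu=\sum_{m\ge0}\mathbb E_z\big[H([X,Y]);\ \lambda=0,\ Y_m=z\big].$$
In the $m$-th term, cut the loop $(Y_0,\dots,Y_m)$ off $Y$, reverse it, and put it in front of $X$. This only moves the time origin, so $[X,Y]$ is unchanged. The operation is a bijection from $\{\lambda=0,\,Y_m=z\}$ onto $\{\lambda=m\}$. It preserves probability, by the Markov property and because a loop and its reversal are equally likely. Hence the sum equals $\mathbb E_zH([X,Y])$. ∎

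Now let $E\in\widetilde{\mathcal T}$ be increasing. Fix $x\in V$ and $n\ge0$.

**Step 1: fork and exchange.** Let $X,X'$ be walks from $x$ that coincide up to time $n$ and then move independently. Let $(Y,Y')$ be an independent copy of $(X,X')$. Take all four walks independent of $\omega$.

```
   X  \                     / Y
       X_n ----- x ----- Y_n
   X' /                     \ Y'
```

Define
$$w=[X,Y],\qquad w'=[Y',X'],\qquad u=[\theta^nX,\theta^nX'],\qquad v=[\theta^nY',\theta^nY].$$

Let $K=\{X_n,Y_n\}$. Each of the four walks is in $K$ at time $n$, so deleting its first $n$ steps does not change its part from the last visit to $K$ on. Thus the pairs $\{w,w'\}$ and $\{u,v\}$ have the same incoming rays, which come from $X$ and $Y'$. They also have the same outgoing rays, which come from $X'$ and $Y$.

Therefore $\omega+\delta_w+\delta_{w'}$ and $\omega+\delta_u+\delta_v$ have the same image under $\widetilde{\mathrm{Out}}_K$. Since $E$ is increasing and belongs to $\sigma(\widetilde{\mathrm{Out}}_K)$ for every finite $K$, we have for each realisation
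$$\omega+\delta_w\in E\ \Longrightarrow\ \omega+\delta_w+\delta_{w'}\in E\ \Longrightarrow\ \omega+\delta_u+\delta_v\in E. \tag{3}$$

**Step 2: the second moment.** The trajectories $u$ and $v$ are independent and have the same law. Given $X_n=z$, the two halves of $u$ are independent walks from $z$. By Lemma 3 and reversibility, $u$ has density
$$g_n(t)=\sum_{z}p_n(x,z)\,\frac{\ell_z(t)}{a_z}=\frac1{a_x}\sum_{k\in\mathbb Z}p_n(t_k,x).$$
Index $u$ so that the fork is at time 0. Then $u_k$ has law $p_{n+|k|}(x,\cdot)$, and so
$$\|g_n\|_2^2=\mathbb E\,g_n(u)=\frac1{a_x}\sum_{k\in\mathbb Z}p_{2n+|k|}(x,x). \tag{4}$$
By transience this tends to $0$ as $n\to\infty$.

**Step 3: one extra trajectory does not matter.** Use (3), then Lemma 2 for $u$ conditionally on $v$, then Lemma 2 for $v$:
$$\mathbb P(\omega+\delta_w\in E)\le\mathbb P(\omega+\delta_u+\delta_v\in E)\le\mathbb P(\omega\in E)+2\|g_n\|_2 .$$
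By Lemma 3, $w$ has density $\ell_x/a_x$ whatever the value of $n$. Letting $n\to\infty$ gives $\mathbb P(\omega+\delta_w\in E)\le\mathbb P(\omega\in E)$. Since $E$ is increasing, it follows that $\mathbf 1_E(\omega+\delta_w)=\mathbf 1_E(\omega)$ almost surely.

The density of $w$ is positive on all trajectories through $x$, and $x$ was an arbitrary point of the countable set $V$. Hence
$$\mathbf 1_E(\omega+\delta_t)=\mathbf 1_E(\omega)\quad\text{almost surely, for $\nu$-almost every }t. \tag{5}$$

**Step 4: Kolmogorov's argument.** Fix a finite nonempty set $K$. Write $\omega=\omega_K+\omega^K$, where $\omega_K$ consists of the trajectories that visit $K$. We may take $\omega_K=\delta_{t_1}+\dots+\delta_{t_N}$, where $N$ is Poisson, each $t_i$ has law proportional to $\nu|_{W_K^*}$, and $\omega^K,N,t_1,t_2,\dots$ are independent.

The configuration $\omega^K+\delta_{t_1}+\dots+\delta_{t_k}$ has the law of $\omega$ given $\{N=k\}$, an event of positive probability. So by (5), adding $t_{k+1}$ to it almost surely leaves $\mathbf 1_E$ unchanged. This holds for all $k\ge0$, so $\mathbf 1_E(\omega)=\mathbf 1_E(\omega^K)$ almost surely.

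Thus $\{\omega\in E\}$ is independent of $\omega_K$. As $K\uparrow V$, the $\sigma$-algebras $\sigma(\omega_K)$ increase and generate $\sigma(\omega)$. So $\{\omega\in E\}$ is independent of itself, and its probability is 0 or 1. ∎

## 3. Supplement: the other 0–1 laws

Collin considers two more $\sigma$-algebras, defined like $\widetilde{\mathcal T}$. For $\mathcal T$, one records the two rays of each trajectory visiting $K$ *as a pair*. For $\mathcal T_\to$, one records only its outgoing ray. In both cases the trajectories avoiding $K$ are recorded in full.

Say that two trajectories have the same *forward tail* if they have representatives that agree at all times $k\ge0$. Their outgoing rays then agree for all large finite $K$. Define *backward tails* in the same way.

Call a measurable set $D\subset W^*$ a *tail set* if membership in $D$ depends only on the two tails. Call it a *forward tail set* if membership depends only on the forward tail.

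**Proposition 4.**

(a) *$\mathcal T$ is trivial if and only if every tail set has $\nu$-measure $0$ or $\infty$.*

(b) *$\mathcal T_\to$ is trivial if every forward tail set has $\nu$-measure $0$ or $\infty$.*

*Proof.* We prove the two "if" statements together. Let $E$ belong to $\mathcal T$ (respectively $\mathcal T_\to$). Fix a finite set $K$ and a finite configuration $\eta$, and put
$$\Delta(t)=\mathbb P(\omega^K+\eta+\delta_t\in E)-\mathbb P(\omega^K+\eta\in E).$$
For $\varepsilon>0$, the set $\{\Delta>\varepsilon\}$ is a tail set (respectively a forward tail set).

Suppose $D\subset\{\Delta>\varepsilon\}\setminus W_K^*$ and $0<\nu(D)<\infty$. Lemma 2, with $g=\mathbf 1_D/\nu(D)$ and $F=\{\xi:\xi^K+\eta\in E\}$, gives $\varepsilon\le\nu(D)^{-1/2}$. By $\sigma$-finiteness,
$$\nu(\Delta>\varepsilon)\le\varepsilon^{-2}+\nu(W_K^*)<\infty .$$
By hypothesis this measure is then zero. The same applies to $-\Delta$, so $\Delta=0$ almost everywhere.

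Induction on $k$ and Fubini's theorem now give
$$\mathbb P(\omega^K+\delta_{t_1}+\dots+\delta_{t_k}\in E)=\mathbb P(\omega^K\in E)$$
for $\nu^{\otimes k}$-almost every $(t_1,\dots,t_k)$. So $\{\omega\in E\}$ is independent of $\omega_K$, and we conclude as in Step 4.

For the converse in (a), let $D$ be a tail set with $0<\nu(D)<\infty$. For $t\in W_K^*$, the value $\mathbf 1_D(t)$ is a measurable function of the pair of rays of $t$: join the rays by a fixed path depending only on their endpoints, and evaluate $\mathbf 1_D$. Hence $\{\eta:\eta(D)=0\}\in\mathcal T$. This event has probability $e^{-\nu(D)}\in(0,1)$. ∎

**Corollary 5** ([2, Theorem 10]). *$\mathcal T_\to$ is always trivial.*

*Proof.* Let $D$ be a forward tail set with $\nu(D)<\infty$. In Step 1, $w$ and $v$ have the same forward tail. By (4),
$$\int_D\frac{\ell_x}{a_x}\,d\nu=\mathbb P(w\in D)=\mathbb P(v\in D)\le\nu(D)^{1/2}\|g_n\|_2\longrightarrow0 .$$
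Since $x$ is arbitrary, $\nu(D)=0$. Apply Proposition 4(b). ∎

Taking $D=W^*$ in this argument also shows that $\nu(W^*)=\infty$.

Let $\mathcal J$ be the $\sigma$-algebra of shift-invariant sets of one-sided paths. By irreducibility, its null sets do not depend on the starting point of the walk. For $A,B\in\mathcal J$, let $A\to B$ be the set of trajectories $[\alpha,\beta]$ with $\alpha\in A$ and $\beta\in B$.

**Corollary 6** ([2, Theorems 5 and 6]). *Suppose that $\mathcal J$ is purely atomic and that $\nu(A\to B)\in\{0,\infty\}$ for all atoms $A,B$. Then $\mathcal T$ is trivial. In particular, $\mathcal T$ is trivial whenever $\mathcal J$ is trivial.*

*Proof.* Let $D$ be a tail set. Let $f(\alpha,\beta)$ be the value of $\mathbf 1_D$ on a trajectory obtained by joining the reversal of $\alpha$ to $\beta$ by a finite path. This function is measurable and is shift-invariant in each variable.

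Fix atoms $A,B$ and vertices $x,y$. Take four independent walks: $X,Y$ from $x$ and $\hat X,\hat Y$ from $y$, with $X,\hat X$ conditioned on $A$ and $Y,\hat Y$ conditioned on $B$. Since $A$ and $B$ are atoms,
$$f(X,Y)=f(\hat X,Y)=f(\hat X,\hat Y)\quad\text{almost surely}.$$
The two outer terms are independent, so they equal a constant, which does not depend on the starting vertex.

By Lemma 3, $\mathbf 1_D$ is therefore $\nu$-almost everywhere constant on $A\to B$. Countably many such sets partition $W^*$, so $\nu(D)\in\{0,\infty\}$, and Proposition 4(a) applies. The last assertion follows because $\nu(W^*)=\infty$. ∎

Finally, for finite $L$, let $h_L(y,z)$ be the $\nu$-measure of the trajectories whose first and last vertices in $L$ are $y$ and $z$. For $x\in L$, let $q_L^x(y,z)$ be the probability that a walk from $y$ visits $x$, given that its last vertex in $L$ is $z$.

**Corollary 7** ([2, Theorem 8]). *$\mathcal T$ is trivial if and only if, for all $x\in V$ and $\varepsilon>0$,*
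$$\sum_{y,z}h_L(y,z)\,\big(q^x_L(y,z)-\varepsilon\big)_+\longrightarrow0\qquad\text{as }L\uparrow V. \tag{6}$$

*Proof.* Put $\varphi_L(t)=q_L^x(y,z)$ if the first and last vertices of $t$ in $L$ are $y$ and $z$, and $\varphi_L(t)=0$ if $t$ avoids $L$. Let $\mathcal O_L$ be the $\sigma$-algebra on $W^*$ generated by the map that returns $t$ if $t$ avoids $L$, and its pair of rays otherwise. These $\sigma$-algebras decrease as $L$ grows, and each contains all tail sets.

By (1) and the Markov property, the part of a trajectory between its two rays is independent of the rays given $(y,z)$. So $\varphi_L$ is the orthogonal projection of $\mathbf 1_{W^*_{\{x\}}}$ onto $L^2(\mathcal O_L,\nu)$, and $\int\varphi_L\,d\nu=\nu(W^*_{\{x\}})<\infty$.

The sum in (6) equals $\int(\varphi_L-\varepsilon)_+\,d\nu$. For $s\in[0,1]$ we have
$$4\varepsilon(s-\varepsilon)_+\le s^2\le\varepsilon s+(s-\varepsilon)_+ .$$
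Hence (6) holds for all $\varepsilon>0$ if and only if $\|\varphi_L\|_2\to0$. We now apply Proposition 4(a).

Suppose every tail set has measure $0$ or $\infty$. Along any exhaustion, the projections $\varphi_L$ onto decreasing subspaces converge in $L^2$ to some $\varphi$. The limit superior along an almost everywhere convergent subsequence is a version of $\varphi$ that depends only on the two tails. Each set $\{\varphi>\varepsilon\}$ is then a tail set of finite measure, so $\varphi=0$ almost everywhere.

Conversely, suppose $D$ is a tail set with $0<\nu(D)<\infty$. Choose $x$ with $\nu(D\cap W^*_{\{x\}})>0$. For every finite $L\ni x$,
$$\nu(D\cap W^*_{\{x\}})=\int_D\varphi_L\,d\nu\le\nu(D)^{1/2}\|\varphi_L\|_2 ,$$
so $\|\varphi_L\|_2$ does not tend to $0$. ∎
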